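\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\aug}{\mathfrak{a}}

\title{Integral cohomology and monodromy\\ for the imprimitive complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

We determine, in every degree, the integral cohomology groups of the braid groups of all the complex reflection groups $G(de,e,n)$. For $G(e,e,n)$ we also determine the cohomology with rank one coefficients over an arbitrary field, and the complex cohomology of the Milnor fibre of the discriminant together with its monodromy.

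\section*{Introduction}

The \emph{braid group} of a finite complex reflection group $W$ is the fundamental group of the space of regular orbits of $W$ (cf.~\cite{BMR}). For a symmetric group this is the classical braid group $\Br_n$, and for a Coxeter group it is the associated Artin group. Two problems about these groups go back to the work of Arnold \cite{Ar} and Brieskorn \cite{Br}. One is to compute their integral cohomology. The other is to compute their cohomology with coefficients in a representation of dimension one, which describes the monodromy of the Milnor fibre of the discriminant of $W$.

For Coxeter groups both problems are solved. The integral cohomology is due to Fuks, Cohen and Vainshtein in type $A$ \cite{Fu,Co,Va}, to Goryunov in types $B$ and $D$ \cite{Go}, and to Salvetti in the exceptional types \cite{Sa}. The rational cohomology of the Milnor fibre was found by Frenkel, Markaryan, De Concini, Procesi, Salvetti and Stumbo \cite{Fr,Mk,DPS,DPSS}.

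For the other reflection groups, Lehrer \cite{Le} computed the rational cohomology of the braid group, and Denef and Loeser \cite{DL} the zeta function of the monodromy. The study of torsion was taken up by Callegaro and Marin \cite{CM}, and Marin \cite{Ma} finished the integral computation for the exceptional groups. This leaves the braid groups $B(de,e,n)$ of the infinite series. For $d\geq 2$, the paper \cite{CM} gives their Betti numbers over finite fields, which do not determine the orders of the torsion classes. For $B(e,e,n)$ with $e\geq3$, it gives the second homology group and machine computations in small rank. To our knowledge, the general case of both problems was open for these groups. One difficulty is that the arrangement of $G(e,e,n)$ is not real, so that it has no Salvetti complex.

In this paper we solve the first problem for the whole infinite series, and the second for $G(e,e,n)$. We prove (Theorem \ref{integral}) that
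\[
H^j(B(e,e,n);\Z)\cong H^j(\Br_{n-1};\Z)\oplus\bigoplus_{i\geq1}H^{j-2i-1}(\Br_{n-2i-1};\Z/e)\oplus U^j ,
\]
where $U^j=0$ for $n$ odd. For $n$ even we give all the cyclic summands of $U^j$. There is a similar formula for $d\geq2$. With the results quoted above, the integral cohomology groups of all irreducible complex braid groups are therefore known. For each fixed $e\geq3$, the torsion of $U^n$ has unbounded exponent as $n$ grows. For the Milnor fibre we obtain a closed formula for every eigenspace of the monodromy (Theorem \ref{milnor}); we do not determine its integral cohomology.

The proof has two parts. First, although the space of regular orbits of $G(e,e,n)$ is a \emph{branched} cyclic cover of the configuration space of the plane, its cohomology is computed by an explicit subcomplex of the two-parameter Salvetti complex of type $B$. Secondly, after localization at a prime $p$, the essential part of that complex splits into elementary pieces while the second parameter is still an indeterminate. The splitting respects a grading, and this allows us to pass to the subcomplex and to specialize.

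The use of quantum divided powers for the homology of braid groups comes from \cite{Mk,Ca}; see also \cite{ETW}, and \cite{Ho} for type $B$. The splitting into elementary pieces is in the spirit of Cartan's computation for Eilenberg--MacLane spaces \cite{Car}.

The first section is purely algebraic and contains the splitting theorem. In the second, we construct the complex attached to $G(e,e,n)$. In the third, we combine the two and give the results.

\section{On divided powers}

Throughout this section, $p$ is a prime, $A:=\Z_{(p)}$ and $S:=A[\lambda]$, where $\lambda$ is an indeterminate. We attach complexes $G_w$ of $S$-modules to the algebra of divided powers, split them up to homotopy (Theorem \ref{split}), and compute the homology of the pieces over the group algebra of a cyclic $p$-group.

\subsection{Generalities}

We grade $S$ by giving $\lambda$ the degree $-1$. To distinguish this grading from the homological degree, we call it the \emph{level}.

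\begin{definition}
A \emph{levelled complex} is a bounded complex $C$ of graded free $S$-modules of finite rank, with a homogeneous basis in levels $\geq0$, whose differential preserves the level. Let $L$ and $L'$ be $S$-modules with $\lambda L\subseteq L'\subseteq L$. We denote by $C(L,L')$ the set of elements of $C\otimes_SL$ whose coefficients on the basis elements of positive level lie in $L'$.
\end{definition}

\begin{lemma}\label{functor}
The set $C(L,L')$ is a subcomplex of $C\otimes_SL$. A level-preserving homotopy equivalence $C\simeq C'$ induces a homotopy equivalence $C(L,L')\simeq C'(L,L')$.
\end{lemma}

\begin{proof}
A level-preserving map sends a basis element of level $i$ to an $A$-linear combination of elements $\lambda^{i'-i}f$, where $f$ is a basis element of level $i'\geq i$. Since $\lambda L\subseteq L'$, such a map respects the condition on coefficients. This applies to differentials, to chain maps and to homotopies.
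\end{proof}

By an \emph{elementary complex} we mean a complex with two basis elements, a \emph{source} and a \emph{target}, such that the differential of the source is a multiple of the target. The coefficient, taken up to a unit, is the \emph{multiplier}. For integers $r\geq1$ and $w\geq0$, we set
\[
\tau_r(w):=\lfloor w/r\rfloor+\lceil w/r\rceil .
\]

\subsection{The complexes $G_w$}

Let $D=\bigoplus_{k\geq0}Az^{(k)}$ be the algebra of divided powers. It acts on $D_\lambda:=\bigoplus_{i\geq0}Sb_i$ by
\[
z^{(k)}b_i=\binom{i+k}{k}\lambda^kb_{i+k}.
\]
We give $b_i$ the level $i$, so that this action preserves the level.

Set $z_j:=z^{(p^j)}$. The monomials $\prod z_j^{a_j}$ with $0\leq a_j<p$ form a basis of $D$. Hence $D$ is the quotient of $A[z_0,z_1,\ldots]$ by the regular sequence of elements $z_j^p-\pi_jz_{j+1}$, where $\pi_j$ is $p$ times a unit. By Tate's theorem \cite[Theorem 4]{Ta}, we obtain a free resolution of the $D$-module $A$ by adjoining exterior variables $\varepsilon_j$ of degree $1$ and divided power variables $\gamma_j$ of degree $2$, with
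\begin{equation}\label{tate}
\partial\varepsilon_j=z_j,\qquad
\partial\gamma_j^{(k)}=(z_j^{p-1}\varepsilon_j-\pi_j\varepsilon_{j+1})\,\gamma_j^{(k-1)} .
\end{equation}
We give $z^{(i)}$ and $b_i$ the \emph{weight} $i$, and $\varepsilon_j,\gamma_j$ the weights $p^j,p^{j+1}$. Only finitely many variables occur in each weight, so there is no difficulty in applying the theorem.

Let $G$ be the tensor product of this resolution with $D_\lambda$ over $D$, and let $G_w$ be its part of weight $w$. Then $G_w$ is a levelled complex, whose basis consists of the \emph{monomials}
\[
\mu=b_i\,\varepsilon_0^{\eta_0}\gamma_0^{(k_0)}\varepsilon_1^{\eta_1}\gamma_1^{(k_1)}\cdots\qquad(\eta_j\in\{0,1\},\ k_j\geq0)
\]
of weight $w$. Such a monomial has level $i$ and degree $\deg\mu=\sum(\eta_j+2k_j)$. If $i=\sum a_jp^j$ is the expansion in base $p$, we call $(a_j,\eta_j,k_j)$ the \emph{letter of $\mu$ in position $j$}. Its \emph{size} is $a_j+\eta_j+pk_j$.

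\begin{lemma}\label{modp}
The complex $G/pG$ is the tensor product over $\F_p[\lambda]$ of complexes $T_0,T_1,\ldots$, where $T_j$ has as basis the letters in position $j$. The complex $T_j$ is the direct sum of the span of $(0,0,0)$ and of the following elementary complexes:
\[
\begin{array}{cccl}
\text{source}&\text{target}&\text{multiplier}&\\ \hline
(a-1,1,k)&(a,0,k)&\lambda^{p^j}&(0<a<p,\ k\geq0),\\
(0,0,k)&(p-1,1,k-1)&\lambda^{p^j(p-1)}&(k\geq1).
\end{array}
\]
There is exactly one of them of each size $w\geq1$, and its source has degree $\tau_p(w)$.
\end{lemma}

\begin{proof}
By Lucas' congruence, $z_jb_i\equiv(a_j+1)\lambda^{p^j}b_{i+p^j}$ modulo $p$. This vanishes if $a_j=p-1$, and otherwise only the digit $a_j$ changes. Since $\pi_j\equiv0$, the assertion follows from (\ref{tate}).
\end{proof}

Thus every non-zero letter is either a source or a target.

\subsection{The splitting theorem}

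Fix $w\geq1$, and let $p^\alpha$ be the largest power of $p$ dividing $w$. The \emph{last symbol} of a monomial is the last of $\varepsilon_0,\gamma_0,\varepsilon_1,\gamma_1,\ldots$ which occurs in it.

\begin{definition}\label{Mw}
Let $\mathcal M_w$ be the set of monomials $\mu$ of weight $w$ such that
\begin{itemize}
\item the last symbol of $\mu$ is $\varepsilon_h$ for some $h$;
\item the first non-zero letter of $\mu$ is a target, in a position $j<h$.
\end{itemize}
We write $\lambda^{c(\mu)}$ for the multiplier attached to this letter. The level $i$ of $\mu$ satisfies $i\geq c(\mu)$, and we call $\mu$ \emph{critical} if $i=c(\mu)$.
\end{definition}

For $\mu\in\mathcal M_w$, let $k_\mu$ be the module $S/(p,\lambda^{c(\mu)})$, with its generator placed in the degree and the level of $\mu$. Let $K_\mu$ be its Koszul resolution. It has two basis elements of level $i$ and two of level $i-c(\mu)$.

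Let $P_w$ be the levelled complex with basis $f$ in degree $0$, $f'_0,\ldots,f'_\alpha$ in degree $1$ and $f''_0,\ldots,f''_{\alpha-1}$ in degree $2$, and with
\[
\partial f'_j=p^{\alpha-j}\lambda^{p^j}f,\qquad
\partial f''_j=\lambda^{p^j(p-1)}f'_j-pf'_{j+1}.
\]
The levels of $f$, $f'_j$ and $f''_j$ are $w$, $w-p^j$ and $w-p^{j+1}$. This complex is a resolution of $S/J_\alpha$, where
\[
J_\alpha:=(p^\alpha\lambda,\ p^{\alpha-1}\lambda^p,\ \ldots,\ \lambda^{p^\alpha}).
\]
Indeed, the differential is injective in degree $2$. In a cycle of degree $1$, the coefficient of the last $f'_j$ which occurs is divisible by $p$ if $j>0$, so it can be removed by adding a boundary. A cycle involving only $f'_0$ is zero.

\begin{theorem}\label{split}
There is a level-preserving homotopy equivalence
\[
G_w\simeq P_w\oplus\bigoplus_{\mu\in\mathcal M_w}K_\mu .
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} By (\ref{tate}), the monomials
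\[
b_w,\qquad b_{w-p^j}\varepsilon_j\ \ (0\leq j\leq\alpha),\qquad b_{w-p^{j+1}}\gamma_j\ \ (0\leq j<\alpha)
\]
span a subcomplex $P$ of $G_w$. For $j\leq\alpha$, the $p$-adic valuation of $\binom{w}{p^j}$ is $\alpha-j$. For $j<\alpha$, the element $z_j^{p-1}b_{w-p^{j+1}}$ is a unit times $\lambda^{p^j(p-1)}b_{w-p^j}$. Rescaling the basis by units and using $\partial^2=0$, we obtain $P\cong P_w$.

The boundaries of $G_w$ in degree $0$ are generated by the elements $\binom{w}{p^j}\lambda^{p^j}b_w$. Those with $j>\alpha$ are multiples of $\lambda^{p^\alpha}b_w$. Hence there is a chain map $G_w\to S/J_\alpha$ whose restriction to $P$ is a quasi-isomorphism.

\emph{Step 2.} For $\mu\in\mathcal M_w$, let $\varphi_\mu:G_w\to k_\mu$ be given by the coefficient of $\mu$. We claim that it is a chain map. Modulo $p$, the monomial $\mu$ occurs in the differential of a monomial $\mu'$ only if $\mu'$ is obtained by replacing a target letter of $\mu$ with its source. The coefficient is then the multiplier of that letter. For the first non-zero letter, in position $j$, this is $\lambda^{c(\mu)}$. For a later letter, it is divisible by $\lambda^{p^{j+1}}$, and $c(\mu)<p^{j+1}$. This proves the claim.

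No element of $\mathcal M_w$ lies in $P$, so we obtain a chain map
\[
\varphi:G_w/P\longrightarrow\bigoplus_{\mu\in\mathcal M_w}k_\mu .
\]

\emph{Step 3.} We show that $\varphi$ is a quasi-isomorphism. Say that a monomial has \emph{height} $h$ if its last symbol is $\varepsilon_h$ or $\gamma_{h-1}$, and that $b_w$ has height $0$. By (\ref{tate}), the differential does not increase the height. We filter both sides by height and consider the graded pieces.

Both monomials of height $0$ lie in $P$. For $h\geq1$, the graded piece of $G_w/P$ is $C'\oplus C''$. Here $C'$ is spanned by the monomials outside $P$ with last symbol $\gamma_{h-1}$, and $C''$ by those with last symbol $\varepsilon_h$. The substitution $\gamma_{h-1}^{(k)}\mapsto\gamma_{h-1}^{(k-1)}\varepsilon_h$ is a bijection between these two bases, because the two monomials of height $h$ in $P$, when they exist, correspond to each other. The component $C'\to C''$ of $\partial$ is this bijection multiplied by $\pi_{h-1}$, up to signs. Therefore $\partial$ is injective on $C'$, and
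\[
C'\oplus pC''=C'\oplus\partial C'
\]
is an acyclic subcomplex. The quotient is $C''/pC''$.

In a basis element of $C''$, the letters in positions $<h$ are arbitrary, but not all zero. The differential of $C''/pC''$ acts on these letters as in Lemma \ref{modp} and fixes the others. So $C''/pC''$ is a direct sum of shifts of non-empty tensor products of elementary complexes. In each product, the multiplier $\lambda^c$ of the first factor divides all the others. The first factor is a resolution of $\F_p[\lambda]/(\lambda^c)$. Hence we obtain a quasi-isomorphism onto a complex with zero differential by taking the coefficients, modulo $\lambda^c$, of the basis elements whose first factor is the target. This is the map induced by $\varphi$.

\emph{Step 4.} By the five lemma, the map $G_w\to S/J_\alpha\oplus\bigoplus k_\mu$ is a quasi-isomorphism, and it preserves the level. The complex $P_w\oplus\bigoplus K_\mu$ is another bounded graded free resolution of the same complex. The two are therefore homotopy equivalent.
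\end{proof}

\subsection{Cyclic groups}\label{cyclic}

Let $\beta\geq0$ and $L:=A[T]/(T^{p^\beta}-1)$. We let $\lambda$ act on $L$ as $1-T$, and we set $I:=\lambda L$. If $\nu_j:=1+T+\cdots+T^{p^j-1}$, then multiplication by $\lambda$ gives an isomorphism $S/(\nu_\beta)\cong I$. By Theorem \ref{split} and Lemma \ref{functor}, the next two propositions determine the homology of $G_w(L,L)$ and of $G_w(L,I)$.

\begin{proposition}\label{HK}
Let $\mu\in\mathcal M_w$ and $c:=c(\mu)$. The homology of the following complexes is an $\F_p$-vector space, concentrated in two degrees, with the dimensions shown:
\[
\begin{array}{l|cc}
&\deg\mu&\deg\mu+1\\ \hline
K_\mu(L,L)&\min(c,p^\beta)&\min(c,p^\beta)\\
K_\mu(L,I),\ \mu\text{ not critical}&\min(c,p^\beta-1)&\min(c,p^\beta-1)\\
K_\mu(L,I),\ \mu\text{ critical}&\min(c,p^\beta)-1&\min(c,p^\beta).
\end{array}
\]
\end{proposition}

\begin{proof}
Since $L$ and $I$ have no $p$-torsion, the three complexes are quasi-isomorphic to the maps $L/pL\to L/pL$, $I/pI\to I/pI$ and $L/pL\to I/pI$ induced by $\lambda^c$. We have $L/pL=\F_p[\lambda]/(\lambda^{p^\beta})$ and $I/pI\cong\F_p[\lambda]/(\lambda^{p^\beta-1})$. Under the latter isomorphism, the third map sends $1$ to $\lambda^{c-1}$.
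\end{proof}

Set $\sigma:=\min(\alpha,\beta)$ and
\[
M_{\alpha,\beta}:=\bigoplus_{0\leq j<\sigma}(\Z/p^{\alpha-j})^{\,p^{j+1}-p^j}.
\]
We write $M[r\to s]$ for the group obtained from $M$ by replacing one summand $\Z/p^r$ with $\Z/p^s$. If $r=s$, this means $M$.

\begin{proposition}\label{HP}
The complexes $P_w(L,L)$ and $P_w(L,I)$ have homology only in degrees $0$ and $1$.
\begin{enumerate}
\item For $P_w(L,L)$, we have
\[
H_0\cong A\oplus M_{\alpha,\beta},\qquad H_1\cong A\oplus M_{\sigma,\sigma}\oplus(\Z/p)^{(\alpha-\sigma)p^\beta}.
\]
\item For $P_w(L,I)$ with $w\neq p^\alpha$, we have $H_1\cong M_{\sigma,\sigma}\oplus(\Z/p)^{(\alpha-\sigma)(p^\beta-1)}$ and
\[
H_0\cong\begin{cases}
0&\text{if }\beta=0,\\
M_{\alpha,\beta}[\alpha-\beta+1\to\alpha+1]&\text{if }1\leq\beta\leq\alpha,\\
M_{\alpha,\beta}\oplus\Z/p^\beta&\text{if }\beta>\alpha.
\end{cases}
\]
\item For $P_w(L,I)$ with $w=p^\alpha$, there are three cases.
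\begin{enumerate}
\item If $\alpha=0$, then $H_0=0$ and $H_1\cong A$.
\item If $\beta<\alpha$, the formulas of part 2 hold, with one more summand $\Z/p$ in $H_1$.
\item If $1\leq\alpha\leq\beta$, then $H_1\cong M_{\alpha,\alpha}$. Moreover $H_0\cong M_{\alpha,\alpha}[2\to\alpha+1]$ for $\beta=\alpha$, and $H_0\cong M_{\alpha,\alpha}[1\to\beta]$ for $\beta>\alpha$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
The differential is injective in degree $2$, since $L$ has no $p$-torsion. If $w\neq p^\alpha$, all levels are positive and $P_w(L,I)=P_w\otimes I$. So we first compute the homology of $P_w\otimes Y$ for $Y\in\{L,I\}$ and arbitrary $w$.

\emph{The group $H_0=Y/J_\alpha Y$.} We have $J_j=pJ_{j-1}+(\lambda^{p^j})$. The binomial formula gives $1-T^{p^j}\equiv\pm\lambda^{p^j}$ modulo $pJ_{j-1}$. By induction,
\begin{equation}\label{J}
J_\alpha=\sum_{j=0}^{\alpha}p^{\alpha-j}(T^{p^j}-1)S .
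\end{equation}
Choose a basis of $L$ consisting of one monic polynomial in $T$ of each degree $<p^\beta$, in such a way that those of degree $\geq p^j$ are divisible by $T^{p^j}-1$. These then span the ideal $(T^{p^j}-1)L$. So (\ref{J}) gives $L/J_\alpha L\cong A\oplus M_{\alpha,\beta}$.

We may take $y_j:=\nu_{j+1}-p\nu_j$ as the basis element of degree $p^{j+1}-1$. It has order $p^{\max(\alpha-j,0)}$ in $L/J_\alpha L$. The group $I/J_\alpha I$ is the quotient of $L/J_\alpha L$ by the $A$-span of
\[
\nu_\beta=p^\beta+\sum_{j<\beta}p^{\beta-1-j}y_j .
\]
If $\beta=0$ or $\beta>\alpha$, this element equals $p^\beta$. If $1\leq\beta\leq\alpha$, we use it to eliminate $y_{\beta-1}$, and the relation $p^{\alpha-\beta+1}y_{\beta-1}=0$ becomes $p^{\alpha+1}\cdot1=0$. This gives the stated groups.

\emph{The group $H_1$.} Suppose first that $\beta\geq\alpha$. The group $H_1=\Tor_1^S(S/J_\alpha,Y)$ is the kernel of $T^{p^\beta}-1$ (for $Y=L$) or of $\nu_\beta$ (for $Y=I$) on
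\[
S/J_\alpha=A\oplus\lambda S/J_\alpha\cong A\oplus M_{\alpha,\alpha}.
\]
By (\ref{J}), the first element acts as zero. The second kills $\lambda S/J_\alpha$ and acts injectively on the quotient $A$. This gives the result.

Suppose now that $\beta<\alpha$. Since $\lambda^{p^\beta}\in pL$, we can write $\lambda^{p^{\alpha-1}(p-1)}=p\theta$ in $L$, with $\theta\in I$. If $\tilde f:=f'_\alpha-\theta f'_{\alpha-1}$, then $\partial\tilde f=0$ and $\partial f''_{\alpha-1}=-p\tilde f$. So a summand $Y\xrightarrow{p}Y$ splits off in degrees $2$ and $1$. The complement is the complex for $\alpha-1$ with its last differential multiplied by $p$, a change which does not affect $H_1$. Induction on $\alpha$ finishes the proof of parts 1 and 2.

\emph{The case $w=p^\alpha$.} If $\alpha=0$, the complex is the surjection $\lambda:L\to I$, whence (a). Otherwise, the basis elements of level $0$ are $f'_\alpha$ and $f''_{\alpha-1}$. If $\beta<\alpha$, the change of basis above is still allowed, because $\theta\in I$. The summand which splits off is now $L\xrightarrow{p}L$, and the complement is unchanged. This proves (b).

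Finally, let $1\leq\alpha\leq\beta$. Then $H_0\cong S'/\nu_\beta S'$, where $S':=S/(J_\alpha,\lambda^{p^\alpha-1})$. The group $S'$ is the direct sum of $A$ and of the cyclic groups generated by the $\lambda^i$ with $0<i<p^\alpha-1$. Here $\lambda^i$ has order $p^{\alpha-j}$ for $p^j\leq i<p^{j+1}$. In $S'$ we have $\lambda\nu_\beta=0$, $\nu_\beta=p^{\beta-\alpha}\nu_\alpha$, and
\[
\nu_\alpha=\sum_{i=1}^{p^\alpha}\binom{p^\alpha}{i}(-\lambda)^{i-1}=p^\alpha+py,\qquad
y=\sum_{0<j<\alpha}(\text{unit})\,p^{\alpha-j-1}\lambda^{p^j-1}.
\]
If $\alpha=1$, then $y=0$. Otherwise $y$ generates a direct summand of order $p^2$. Thus $\nu_\beta=p^\beta$ unless $\beta=\alpha\geq2$, and in that case we use
\[
(A\oplus\Z/p^2)/\langle(p^\alpha,p)\rangle\cong\Z/p^{\alpha+1}\oplus\Z/p .
\]
This gives $H_0$. Its order is that of $H_0(P_w\otimes I)$ divided by $p$. The quotient of $P_w(L,I)$ by $P_w\otimes I$ is $A\xrightarrow{p}A$ in degrees $2$ and $1$. The long exact sequence now shows that the two complexes have the same $H_1$.
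\end{proof}

\section{On complex braid groups}

In this section we express the cohomology of the braid groups of the infinite series as a $\Tor$ over the algebra of quantum divided powers (Theorem \ref{model}). We then relate it to the complexes $G_w$. From now on, $n\geq2$, $e\geq1$ and $d\geq2$.

\subsection{Generalities}

Let $Y$ be the space of subsets of $\C$ with $n$ elements, and let
\[
X:=\Bigl\{(Z,y)\in Y\times\C\ \Bigm|\ y^e=\prod_{z\in Z}z\Bigr\}.
\]
The map $(t_i)\mapsto(\{t_i^e\},\prod t_i)$ identifies the space of regular orbits of $G(e,e,n)$ with $X$. Let $Y^\circ\subset Y$ and $X^\circ\subset X$ be the open subsets defined by $0\notin Z$. In the same way, $X^\circ$ is the space of regular orbits of $G(de,e,n)$, and $Y^\circ$ is that of the Coxeter group of type $B_n$. All these spaces are aspherical \cite{Na}. So $X$ and $X^\circ$ have the cohomology of $B(e,e,n)$ and $B(de,e,n)$.

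The discriminant of $G(e,e,n)$ is the function $\Delta=\prod(z-z')^2$ on $X$, where the product is over the two-element subsets of $Z$. Let $R$ be a commutative ring and $q\in R^\times$. We denote by $R_q$ the pull-back by $\Delta$ of the local system on $\C^\times$ with stalk $R$ and monodromy $q$. For $n\geq3$, the abelianization of $B(e,e,n)$ is infinite cyclic, and every representation of dimension one is of this form. Complex conjugation exchanges $R_q$ and $R_{q^{-1}}$, so the convention for monodromy does not matter.

Set $v:=-q$, $\Lambda:=R[Q]/(Q^e-1)$ and $\aug:=(1-Q)\Lambda$. We write $\binom{a}{b}_v$ for the Gaussian binomial coefficients.

\begin{definition}
Let $\Gamma:=\bigoplus_{k\geq0}Rx_k$ and $N^\circ:=\bigoplus_{i\geq0}\Lambda s_i$ be the algebra and the $\Gamma$-module given by
\[
x_kx_i=\binom{i+k}{k}_{\!v}x_{i+k},\qquad
x_ks_i=\binom{i+k}{k}_{\!v}\ \prod_{r=i}^{i+k-1}(1-Qv^r)\,s_{i+k}.
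\]
The elements $x_i$ and $s_i$ have weight $i$. We set
\[
N:=\Lambda s_0\oplus\bigoplus_{i\geq1}\aug s_i .
\]
This is a submodule of $N^\circ$, since $x_ks_0$ is divisible by $1-Q$ for $k\geq1$.
\end{definition}

\subsection{A cell decomposition}

\begin{theorem}\label{model}
If the index $n$ denotes the part of weight $n$, then
\[
H^{n-k}(X;R_q)\cong\Tor^\Gamma_k(N,R)_n,\qquad H^{n-k}(X^\circ;R_q)\cong\Tor^\Gamma_k(N^\circ,R)_n .
\]
\end{theorem}

\begin{proof}
The function $\rho(z):=|\mathrm{Re}\sqrt z|$ is continuous on $\C$. It vanishes exactly on the half-line $(-\infty,0]$, and its other level sets are parabolas. Let $i+n_1+\cdots+n_k=n$, with $i\geq0$ and all $n_j\geq1$. Consider the configurations with $i$ points on the half-line and $n_1,\ldots,n_k$ points on $k$ parabolas, listed by increasing $\rho$. Those which avoid $0$ form an open cell $\Sigma(i;n_1,\ldots,n_k)$ of dimension $n+k$. If $i\geq1$, those which contain $0$ form an open cell $\Sigma'(i;n_1,\ldots,n_k)$ of dimension $n+k-1$.

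In a limit of configurations, the number $k$ cannot increase. If it does not decrease, then $i,n_1,\ldots,n_k$ are unchanged. So the frontier of each cell lies in cells of smaller dimension. Moreover, the only primed cell of dimension $n+k-1$ which can meet the closure of $\Sigma(i;n_1,\ldots,n_k)$ is the one with the same label.

Each cell $\Sigma$ has $e$ lifts to $X$, and each cell $\Sigma'$ has one. The resulting cellular complex $C$, with coefficients in $R_q$, computes the Borel--Moore homology of $X$. By Poincar\'e duality, its homology in dimension $n+k$ is $H^{n-k}(X;R_q)$. The primed cells span a subcomplex $C'$, and the quotient $C^\circ$ is the corresponding complex for $X^\circ$.

We may regard $C^\circ$ as the complex of $Y^\circ$ with coefficients in $\Lambda$. Here a half twist acts by $q$, and the remaining standard generator of the Artin group of type $B_n$ acts by $Q$. In the coordinates $\sqrt z$, the cells $\Sigma$ are the images of the usual strata of the complexified Coxeter arrangement, which are dual to the cells of the Salvetti complex (cf.~\cite{BZ}). Thus $C^\circ$ is Salvetti's cochain complex (\cite{Sa}; see \cite{CMS} for two parameters).

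That complex has a basis indexed by the sets $J$ of simple reflections. The coefficient of $J\cup\{s\}$ in the coboundary of $J$ is $W_{J\cup\{s\}}/W_J$, with the simplicial sign. Here $W_J$ is the Poincar\'e polynomial of the parabolic subgroup, evaluated at $-q$ and $-Q$. The cell $\Sigma(i;n_1,\ldots,n_k)$ corresponds to the subgroup of type $B_i\times A_{n_1-1}\times\cdots\times A_{n_k-1}$, for which
\[
W_J=[i]_v!\ \prod_{r=0}^{i-1}(1-Qv^r)\ \prod_{j=1}^k[n_j]_v!\,.
\]
Sending this cell to $\pm s_i\otimes x_{n_1}\otimes\cdots\otimes x_{n_k}$ therefore identifies $C^\circ$ with the part of weight $n$ of the normalized bar complex of $N^\circ$. This proves the second formula.

Now let $\psi:C^\circ\to C'$ be the remaining component of the differential of $C$. It vanishes on the cells with $i=0$. For $i\geq1$, the union $\Sigma\cup\Sigma'$ is a manifold with boundary $\Sigma'$. The union of any lift of $\Sigma$ with the lift of $\Sigma'$ projects homeomorphically onto it. Since $R_q$ comes from $Y$, the restriction of $\psi$ to $\Lambda\cdot\Sigma$ is, up to a unit, the augmentation $\Lambda\to R$ with values in $R\cdot\Sigma'$.

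Hence $\psi$ is surjective. Its kernel consists of the chains whose coefficients on the cells with $i\geq1$ lie in $\aug$; that is, it is the bar complex of $N$ in weight $n$. This kernel is a subcomplex of $C$, and the quotient is the cone of an isomorphism. The first formula follows.
\end{proof}

\begin{example}
For $n=2$, we find $H^2(X;R_q)=\aug/(1-Qv)\aug\cong R/(1+v+\cdots+v^{e-1})$. This is the known value for the dihedral Artin group.
\end{example}

\subsection{Roots of unity}

Suppose that $v$ has finite order $m$, and that either $R$ is a field, or $R=\Z_{(p)}$ and $v=-1$. We let $\lambda$ act on $\Lambda$ as $1-Q^m$. If $R$ is a $\Z_{(p)}$-algebra in which $p$ is not invertible, we set $G_\Lambda:=G\otimes_S\Lambda$. If $R$ is a field of characteristic $0$, the algebra of divided powers is a polynomial ring, and we define $G_\Lambda$ by means of its Koszul resolution. It is then the sum of $\Lambda b_0$ and of elementary complexes $b_{w-1}\varepsilon_0\to b_w$ with multiplier $\lambda$, for $w\geq1$.

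Let $T_*$ be the direct sum of $\Lambda s_0$, in weight and degree $0$, and, if $m\geq2$, of one elementary complex of each weight $u\geq1$. Its source has degree $\tau_m(u)$, and it is labelled as follows:
\begin{equation}\label{Tstar}
\begin{array}{l|ccc}
&\text{source}&\text{target}&\text{multiplier}\\ \hline
u\equiv r\bmod m,\ 0<r<m&s_{r-1}&s_r&1-Qv^{u-1}\\
u\equiv0\bmod m&s_0&s_{m-1}&\prod_{r=0}^{m-2}(1-Qv^r).
\end{array}
\end{equation}

\begin{lemma}\label{tensor}
Multiply all the weights in $G_\Lambda$ by $m$. Then $T_*\otimes_\Lambda G_\Lambda$ computes $\Tor^\Gamma(N^\circ,R)$. The module $\Tor^\Gamma(N,R)$ is computed by the subcomplex with coefficients in $\Lambda$ on the basis elements involving both $s_0$ and $b_0$, and in $\aug$ on all the others.
\end{lemma}

\begin{proof}
For $0\leq r,r'<m$, we have $\binom{im+r}{km+r'}_v=\binom ik\binom r{r'}_v$. Moreover $[r]_v$ is a unit for $0<r<m$. Hence $\Gamma$ is the tensor product of $R[x]/(x^m)$ and of the algebra of divided powers $z^{(k)}=x_{km}$. The product of $1-Qv^r$ over $m$ consecutive values of $r$ is $\lambda$. So the map $s_{im+r}\mapsto s_r\otimes b_i$ gives a corresponding decomposition of $N^\circ$, in which $z^{(k)}$ acts on the $b_i$ as in $D_\lambda$.

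For $m\geq2$, resolve $R$ over $R[x]/(x^m)$ by the periodic resolution, whose differentials are alternately $x$ and $x^{m-1}$. Its tensor product with $\bigoplus_{r<m}\Lambda s_r$ is $T_*$. The tensor product of the two resolutions is a free resolution of $R$ over $\Gamma$, and both assertions follow.
\end{proof}

\section{On the determination of the cohomology}

We now apply Lemma \ref{tensor}, first with integer coefficients and then over a field. The description of the Milnor fibre is the case of characteristic $0$.

\subsection{Integer coefficients}

We agree that $\Br_0$ and $\Br_1$ are trivial, and we set $g:=\gcd(e,2)$.

\begin{theorem}\label{integral}
For all $j$, there are isomorphisms
\begin{align*}
H^j(B(e,e,n);\Z)&\cong H^j(\Br_{n-1};\Z)\oplus\bigoplus_{0<2i<n}H^{j-2i-1}(\Br_{n-2i-1};\Z/e)\ \oplus\ U^j,\\
H^j(B(de,e,n);\Z)&\cong\bigoplus_{0\leq2i<n}\bigl(H^{j-2i}\oplus H^{j-2i-1}\bigr)(\Br_{n-2i-1};\Z)\ \oplus\ V^j .
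\end{align*}
If $n$ is odd, then $U^j=V^j=0$. Suppose that $n=2w$. Let $p$ be a prime, let $p^\beta$ be the largest power of $p$ dividing $e/g$, and let $L$ and $I$ be as in subsection \ref{cyclic}. For $L'\in\{L,I\}$, set
\[
\mathcal H_k(L'):=H_k\bigl(P_w(L,L')\bigr)\oplus\bigoplus_{\mu\in\mathcal M_w}H_k\bigl(K_\mu(L,L')\bigr).
\]
The cyclic summands of this group are listed in Propositions \ref{HK} and \ref{HP}. Then
\[
U^j\otimes\Z_{(p)}\cong\mathcal H_{n-j}(I)\oplus\mathcal H_{n-j}(L)^{g-1},\qquad
V^j\otimes\Z_{(p)}\cong\mathcal H_{n-j}(L)^{g}.
\]
\end{theorem}

\begin{proof}
A finitely generated abelian group is determined by its localizations. So we may take $R=A=\Z_{(p)}$, $v=-1$ and $m=2$.

Let $E_w$ be the part of level $0$ of $G_w/\lambda G_w$. Then $G_w/\lambda G_w=\bigoplus_{i=0}^wb_iE_{w-i}$. For $e=1$, we have $X=Y$ and $\aug=0$. In this case Theorem \ref{model} and Lemma \ref{tensor} give, for every $A$-module $M$,
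\begin{equation}\label{typeA}
H^j(\Br_n;M)\cong\bigoplus_{2w\leq n}H_{2w-j}(E_w\otimes M).
\end{equation}
This formula also holds for $n\leq1$.

Now let $e$ be arbitrary. Every elementary complex (\ref{Tstar}) has source $s_0$ in degree $u$, target $s_1$ and multiplier $1-Q$. So the complex for $N$ in weight $n$ is the direct sum of $G_{n/2}(\Lambda,\aug)$, if $n$ is even, and of the cones of the maps
\[
1-Q:\ G_w(\Lambda,\aug)\longrightarrow G_w\otimes\aug\qquad(0\leq2w<n).
\]
An element of degree $k$ in $G_w$ contributes to the cohomological degree $2w-k$ in the domain of this map, and to $2w-k+1$ in the codomain.

\emph{The cones.} Let $\nu:=1+Q+\cdots+Q^{e-1}$. Multiplication by $1-Q$ maps $\Lambda$ onto $\aug$ with kernel $A\nu$. It is injective on $\aug$, with cokernel $A/e$. The element $\lambda$ kills both $A\nu$ and this cokernel. Hence the map above has kernel $E_w\nu\cong E_w$ and cokernel $\bigoplus_{i=1}^wE_{w-i}\otimes A/e$.

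The kernel is a direct summand of the cone. To obtain a retraction, project the cone onto $G_w(\Lambda,\aug)$. Then divide by the subcomplex spanned by the basis elements of positive level, which leaves $E_w\otimes_A\Lambda$. Finally, apply a linear form $\Lambda\to A$ sending $\nu$ to $1$. The quotient of the cone by the kernel is quasi-isomorphic to the cokernel. Summing over $w$ and using (\ref{typeA}), we obtain the first two terms of the first formula.

For $N^\circ$, we have instead the cone of $1-Q$ on $G_w\otimes\Lambda$. The same cone over $A[Q]$ is a free resolution of $G_w/\lambda G_w$, on which $Q$ acts as $1$. The module $\Lambda$ is resolved over $A[Q]$ by multiplication by $Q^e-1$, which acts as zero on this complex. So the homology of the cone over $\Lambda$ consists of two copies of that of $G_w/\lambda G_w$, one of them shifted by one degree. This gives the sum in the second formula.

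\emph{The remaining summand.} Let $n=2w$. The subalgebra $\Lambda_0$ of $\Lambda$ generated by $T:=Q^2$ is the group algebra of a cyclic group of order $e/g$. If $e$ is odd, then $\Lambda=\Lambda_0$ and $\aug=\lambda\Lambda_0$. If $e$ is even, then
\[
\Lambda=\Lambda_0\oplus\Lambda_0(1-Q),\qquad\aug=\lambda\Lambda_0\oplus\Lambda_0(1-Q).
\]
Furthermore $\Lambda_0=L\times\Lambda_1$, where $\lambda$ is invertible in $\Lambda_1$. By Theorem \ref{split}, the complex $G_w$ becomes contractible when $\lambda$ is inverted. Therefore
\[
G_w(\Lambda,\aug)\simeq G_w(L,I)\oplus G_w(L,L)^{g-1},\qquad G_w(\Lambda,\Lambda)\simeq G_w(L,L)^g .
\]
We conclude by Theorem \ref{split} and Lemma \ref{functor}.
\end{proof}

\begin{remark}
The terms involving $\Br_n$ are explicit as well (cf.~\cite{Co,Va}). The complex $\bigoplus_wE_w$ is a tensor product of the exterior algebra on $\varepsilon_0$ and of direct sums of $A$ with copies of $A\xrightarrow{p}A$. By (\ref{typeA}), the group $H^*(\Br_n;\Z)$ consists of $\Z$ in degree $0$, of $\Z$ in degree $1$ if $n\geq2$, and of the following torsion. For each prime $p$, there is one $\Z/p$ in degree $2w-\deg\mu$ for each monomial $\mu$ of level $0$ and weight $w\leq n/2$ whose last symbol is $\varepsilon_h$ with $h\geq1$.
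\end{remark}

\begin{example}
Consider $B(3,3,6)$, so that $w=3$. The first two terms of the formula give $\Z,\Z,0,\Z/6,\Z/3,\Z/3$ in degrees $0,\ldots,5$. For $p=3$, the set $\mathcal M_3$ is empty, and Proposition \ref{HP} with $\alpha=\beta=1$ gives $(\Z/3)^2$ in each of the degrees $5$ and $6$. For $p=2$, the set $\mathcal M_3$ consists of the critical monomial $b_1\varepsilon_1$, which gives $\Z/2$ in degree $4$. In the same way we obtain the other rows of the following table. In all of them, $H^0=H^1=\Z$ and $H^2=0$.
\[
\begin{array}{c|cccc}
&H^3&H^4&H^5&H^6\\ \hline
B(3,3,4)&\Z/6&\Z/3&0&0\\
B(4,4,4)&\Z\oplus\Z/4\oplus(\Z/2)^2&\Z\oplus(\Z/2)^2&0&0\\
B(3,3,5)&\Z/6&\Z/3&\Z/3&0\\
B(3,3,6)&\Z/6&\Z/6&(\Z/3)^3&(\Z/3)^2
\end{array}
\]
The torsion of $H^3$ agrees with the second homology group found in \cite{CM}.
\end{example}

\begin{corollary}
Let $e\geq3$, and let $p$ be a prime dividing $e/g$. For every $\alpha>\beta$ and $n=2p^\alpha$, the group $H^n(B(e,e,n);\Z)$ has a direct summand $\Z/p^{\alpha+1}$.
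\end{corollary}

\begin{proof}
We have $\beta\geq1$, and we apply part 3(b) of Proposition \ref{HP}.
\end{proof}

For instance, $H^{18}(B(3,3,18);\Z)\cong\Z/27\oplus\Z/9$.

\subsection{Coefficients in a field}

Let $R=K$ be a field, which we may assume to be algebraically closed. Suppose first that $v$ has infinite order. Then $\Gamma=K[x_1]$. The element $x_1$ maps $\Lambda s_0$ onto $\aug s_1$, and maps $\aug s_i$ bijectively onto $\aug s_{i+1}$ for $i\geq1$. So $\Tor^\Gamma(N,K)$ lies in weights $0$ and $1$, and $H^*(B(e,e,n);K_q)=0$.

Now let $v$ have finite order $m$, and let $K$ have characteristic $p>0$. Let $e_p$ be the largest power of $p$ dividing $e$.

\begin{definition}
A \emph{pattern} is a sequence $\omega=(u;w_0,w_1,\ldots)$ of non-negative integers such that $n=u+m\sum p^jw_j$, with $u=0$ if $m=1$. It is \emph{special} if every $w_j$ is congruent to $0$ or $1$ modulo $p$. We attach to it the following data.
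\begin{itemize}
\item The number $\ell$ of its non-zero entries, and $\tau:=\tau_m(u)+\sum\tau_p(w_j)$.
\item An integer $c$. If $u>0$, then $c:=1$. Otherwise let $w_j$ be the first non-zero entry; then $c:=p^j(p-1)$ if $p$ divides $w_j$, and $c:=p^j$ if not.
\item The set $Z_\omega$ of all $\zeta\in K$ with $\zeta^e=\zeta^m=1$ which, when $u>0$, also satisfy the following condition: $\zeta\neq v$ if $m$ divides $u$, and $\zeta=v^{1-u}$ if not.
\end{itemize}
In characteristic $0$ we use the same definitions, with $w_j=0$ for $j>0$ and $e_p=c=1$. We replace $\tau_p(w_0)$ by $\min(w_0,1)$, and special means $w_0\leq1$.
\end{definition}

\begin{theorem}\label{field}
We have
\[
\sum_j\dim H^j(B(e,e,n);K_q)\,t^j=\sum_\omega t^{n-\tau}\sum_{\zeta\in Z_\omega}F_{\omega,\zeta}(t),
\]
where $F_{\omega,\zeta}=\min(c,e_p)(1+t)^\ell$ for $\zeta\neq1$, and
\[
F_{\omega,1}=\min(c,e_p-1)(1+t)^\ell+\begin{cases}
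0&\text{if $\omega$ is not special},\\
1&\text{if $\omega$ is special and }c\geq e_p,\\
-t&\text{if $\omega$ is special and }c<e_p.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{modp} and \ref{tensor}, the part of weight $n$ of $T_*\otimes G_\Lambda$ is a direct sum indexed by the patterns. The summand attached to $\omega$ is a tensor product of $\ell$ elementary complexes, that is, a Koszul complex. The product of the sources lies in cohomological degree $n-\tau$.

The algebra $\Lambda$ is the product, over the solutions of $\zeta^e=1$, of the local algebras $\Lambda_\zeta=K[\varpi]/(\varpi^{e_p})$, where $\varpi=Q-\zeta$. The polynomial $\lambda=1-Q^m$ has simple roots. By (\ref{Tstar}), the set $Z_\omega$ consists of exactly those $\zeta$ for which no multiplier is a unit in $\Lambda_\zeta$. For such a $\zeta$, the multipliers generate the ideal $(\varpi^c)$. A change of basis turns them into $(\varpi^c,0,\ldots,0)$. So the Koszul complex over $K[\varpi]/(\varpi^r)$ has Poincar\'e polynomial $\min(c,r)(1+t)^\ell$. If $\zeta\neq1$, then $\aug\Lambda_\zeta=\Lambda_\zeta$, and we obtain the stated contribution.

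Let $\zeta=1$, so that $\aug\Lambda_1\cong K[\varpi]/(\varpi^{e_p-1})$. No target involves $s_0$ or has digit $0$. Hence the only basis element whose coefficient can be unrestricted is the product of the sources. This happens exactly when $\omega$ is special and $1\in Z_\omega$. In all other cases, the complex is a Koszul complex over $\aug\Lambda_1$, and we are done.

In the remaining case, the complex contains that Koszul complex, with quotient $K$ in the lowest cohomological degree. The connecting map is zero if and only if a unit multiple of the product of the sources is a cycle, that is, if and only if $c\geq e_p$. This gives the correction $1$ or $-t$.
\end{proof}

\subsection{The Milnor fibre}

The discriminant $\Delta:X\to\C^\times$ is weighted homogeneous. It is therefore a locally trivial fibration with monodromy of finite order. Its fibre $F:=\Delta^{-1}(1)$ is the Milnor fibre. For a root of unity $q$, let $H^j(F)_q$ be the $q$-eigenspace of the monodromy on $H^j(F;\C)$.

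\begin{theorem}\label{milnor}
Let $m$ be the order of $-q$, and write $n=km+r$ with $0\leq r<m$. Set $\delta:=1$ if $m$ divides $e$, and $\delta:=0$ otherwise. If $m=1$, then $H^*(F)_q=0$. If $m\geq2$, then the polynomial $\sum_j\dim H^j(F)_q\,t^j$ equals
\[
\begin{array}{ll}
t^{k(m-2)}+\delta\,t^{n-1}+(\gcd(e,m)-1-\delta)(t^{n-2k}+\cdots+t^{n-1})&\text{if }r=0,\\[2pt]
t^{k(m-2)}&\text{if }r=1,\\[2pt]
t^{n-2k-1}+t^{n-2k}+\cdots+t^{n-1}&\text{if }r\geq2,\ m\mid e(n-1),\\[2pt]
0&\text{otherwise.}
\end{array}
\]
\end{theorem}

\begin{proof}
The monodromy is semisimple and defined over $\mathbb Q$. By the Wang sequence, the required polynomial is that of Theorem \ref{field}, for $K=\C$, divided by $1+t$. If $m=1$, the only pattern is $(0;n)$, which is not special, and $Z_\omega=\{1\}$. So the polynomial is zero. Let $m\geq2$.

The root $\zeta=1$ contributes only if $r\leq1$, in which case $k\geq1$. The patterns with $w_0=0$ and $w_0=1$ have $\tau=2k+r$ and $\tau=2k+r-1$. Together they give $t^{k(m-2)}(1+t)$.

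Now let $\zeta\neq1$ and $\zeta^e=\zeta^m=1$. The patterns are $(im+r;k-i)$ for $0\leq i\leq k$. If $r=0$, the pattern with $i=0$ gives $t^{n-1}(1+t)$. The other patterns contribute only if $\zeta\neq v$. They give $t^{n-2i-1}(1+t)^2$ for $0<i<k$, and $t^{n-2k}(1+t)$ for $i=k$. There are $\gcd(e,m)-1$ possible roots $\zeta$, and $v$ is one of them if and only if $\delta=1$.

If $r>0$, then $\zeta=v^{1-n}$. This is a non-trivial $e$-th root of unity if and only if $r\geq2$ and $m$ divides $e(n-1)$. The patterns then give $t^{n-2i-2}(1+t)^2$ for $i<k$, and $t^{n-2k-1}(1+t)$ for $i=k$. Adding up the contributions completes the proof.
\end{proof}

\begin{example}
For $G(3,3,4)$, the values of $m$ which contribute are $2$, $3$, $4$ and $9$. The characteristic polynomials of the monodromy on $H^0(F),\ldots,H^3(F)$ are the cyclotomic polynomials $\Phi_1$, $\Phi_6$, $\Phi_4$ and $\Phi_{18}$.
\end{example}

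\end{document}
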